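\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\J}{\mathbf{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gb}{\mathfrak{b}}
\newcommand{\gc}{\mathfrak{c}}
\newcommand{\eu}{\mathbf{e}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}/p}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\ \ \ $\blacksquare$\medskip}

\title{\bf Relative periodic orbits at every momentum\\ and almost every energy}
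\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a compact Lie group act linearly and canonically on a symplectic vector
space. We prove that an invariant Hamiltonian with compact energy--momentum
level sets has, for each prescribed value of the momentum, a genuine relative
periodic orbit at almost every energy. No convexity, genericity or closeness to
an equilibrium is assumed, and the momentum value may be singular. The shortest
relative period satisfies an integral bound that depends only on the
representation and on the size of the level sets. Thus the almost existence
theorem of Hofer, Zehnder and Struwe holds on every symplectic quotient of a
vector space by a compact group. The exceptional set of energies cannot be
removed, even for strictly convex Hamiltonians. The proof never passes to the
reduced space. It attaches polynomial ideals to invariant Hamiltonians and
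compares them by extracting $p$th roots in characteristic $p$.
\end{abstract}

\section{Introduction}

The normal modes found by Weinstein~\cite{w73} and Moser~\cite{moser} near a
stable equilibrium have global counterparts. Convex and, more generally, star
shaped energy surfaces always carry a periodic orbit~\cite{w78,rab}. For
arbitrary Hamiltonians the basic result is the following~\cite{hz,struwe}:

\begin{theorem}[Hofer--Zehnder, Struwe]
\label{hzs}
If $h:\rr^{2n}\to\rr$ is smooth and proper, then almost every non empty level
set of $h$ contains a periodic orbit of the Hamiltonian vector field $X_h$.
\end{theorem}

The word ``almost'' is necessary, by examples of Ginzburg and Herman
(see~\cite{ginzburg}).

Our subject is the symmetric version of this theorem. Let $G$ be a compact Lie
group that acts linearly and canonically on a symplectic vector space $V$, with
quadratic momentum map $\J:V\to\g^*$. Let $h$ be a smooth $G$--invariant
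function with flow $\varphi^t$. A number $\tau>0$ is a {\bfi relative period} of
$x\in V$ if $\varphi^\tau(x)\in G\cdot x$. The trajectory of $x$ is then a
{\bfi relative periodic orbit (RPO)}. If $X_h(x)\in\g\cdot x$, then $x$ is a
{\bfi relative equilibrium} and every $\tau>0$ is a relative period. The other
RPOs are called {\bfi genuine}. Since $h$ and $\J$ are both conserved, the
natural problem is to find RPOs with both quantities prescribed.

Near stable equilibria and relative equilibria this problem was studied by
Lerman and Tokieda~\cite{lt}, Ortega~\cite{ortega}, and Ginzburg and
Lerman~\cite{gl}. Ortega counts the RPOs with given energy and momentum under
generic conditions on the Taylor expansion of $h$. He closes his paper by asking
for global results, with convexity in the place of stability. We settle the
existence part of the global problem, and it turns out that convexity is not
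needed.

\begin{theorem}
\label{main}
Let $\mu\in\g^*$ be arbitrary and suppose that the restriction of $h$ to
$\J^{-1}(\mu)$ is proper. Then, for almost every $E\in h(\J^{-1}(\mu))$, there
is a genuine RPO with energy $E$ and momentum $\mu$.
\end{theorem}

The obvious approach is to look for periodic orbits in the reduced space
$\J^{-1}(\mu)/G_\mu$. However, Theorem~\ref{hzs} fails on general symplectic
manifolds. It is known for displaceable energy levels~\cite{schlenk}, and on
closed manifolds that have a non zero Gromov--Witten invariant with two point
constraints~\cite{hv,lu,usher}. The latter criterion covers projective spaces,
Grassmannians and toric manifolds, and these are the earlier results closest to
ours. For a general non Abelian group we know of no such invariant, even when the
reduced space is smooth. The reduced spaces are unirational, but whether rational
connectedness forces a non zero two point invariant is a question of Koll\'ar
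which, as far as we know, is open (see~\cite{tian}). In addition, the reduced
space is often singular. We therefore work in $V$ throughout. The results are the
following:
\begin{itemize}
\item Theorem~\ref{regular} treats regular momentum values with compact reduced
space. It finds, in any interval of energies, an RPO whose relative period is
bounded by a constant divided by the length of the interval. The constant does
not degenerate when the momentum approaches a singular value.
\item Theorem~\ref{general} extends this bound to all groups and momenta and
turns it into an integral bound. It contains Theorem~\ref{main}.
\item Corollaries~\ref{star} and~\ref{quotient} give a genuine RPO of zero
momentum on \emph{every} invariant star shaped energy surface that meets
$\J^{-1}(0)$, and the Weinstein conjecture for separating hypersurfaces in all
smooth symplectic quotients of $V$.
\end{itemize}

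Several of our tools come from earlier work. The discrete action functional goes
back to Chaperon~\cite{chaperon}; we use it in the form given by
Th\'eret~\cite{theret} and Allais~\cite{allais}. Givental~\cite{givental}
attached ideals of a polynomial ring to such functionals in order to study toric
manifolds. The use of the cyclic symmetry of prime order follows
Seidel~\cite{seidel}, Shelukhin~\cite{shelukhin} and Allais, and the Morse theory
is that of Kirwan~\cite{kirwan}. The extraction of $p$th roots is modelled on
Frobenius splittings~\cite{mr}; a related use of Steenrod operations appears
in~\cite{lonergan}.

\medskip

The paper is organized as follows:
\begin{itemize}
\item Section~\ref{prelim} fixes the notation and collects standard material.
\item Section~\ref{mainsection} proves the estimate for regular momentum values.
\item Section~\ref{arbitrary} deduces the general case and presents examples.
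\end{itemize}

\section{Preliminaries}
\label{prelim}

\subsection{Momentum maps and relative periods}

We may assume that $V=\cc^n$ and that $G$ acts unitarily. We write
$\la\cdot,\cdot\ra$ for the real inner product and set
\[
\omega(x,y)=\la ix,y\ra,\qquad X_h=i\nabla h,\qquad
\J^\xi(x)=\la\J(x),\xi\ra=\tfrac12\,\omega(x,\xi x),\qquad Q(x)=\pi|x|^2 .
\]
An invariant inner product identifies $\g$ with $\g^*$.

\begin{lemma}
\label{closed}
Suppose that $x_k\to x$, that the trajectories of the $x_k$ lie in a fixed
compact set, and that $x_k$ has a relative period $\tau_k\to\tau<\infty$. If
$\tau>0$, then $\tau$ is a relative period of $x$. If $\tau=0$, then $x$ is a
relative equilibrium.
\end{lemma}

\begin{proof}
The first claim follows from the compactness of $G$. If $\tau=0$, every $t>0$ is
a limit of integer multiples of the $\tau_k$, so the trajectory of $x$ lies in
$G\cdot x$.
\end{proof}

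Until the end of Section~\ref{mainsection} we make the following assumption:
\begin{enumerate}
\item[{\bf (H)}] $G$ is connected and there is a central element $\zeta\in\g$
such that $\J^\zeta=Q$.
\end{enumerate}
In particular $\J$ is proper and all invariant Hamiltonians have complete flows.
Let $T\subset G$ be a maximal torus, of dimension $r$, with Weyl group $W$ and
lattice $\Lambda=\ker\exp\subset\gt$. Weights $w$ and roots are normalized so
that $\exp\xi$ acts by $e^{2\pi i w(\xi)}$. We fix a closed Weyl chamber and
denote by $\nu_+$ its unique point conjugate to $\nu\in\g^*$. If $\eta$ lies in
the open chamber, then $\la\nu,\eta\ra\le\la\nu_+,\eta\ra$, with equality only for
$\nu=\nu_+$. We need two known facts.
\begin{enumerate}
\item[{\bf (M1)}] The fibers of $\J$ are connected, and $x\mapsto\J(x)_+$ is an
open map onto its image~\cite{sjamaar,knop}.
\item[{\bf (M2)}] For all primes $p$ larger than a constant that depends only on
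$(G,V)$, and all $\nu\in\g^*$, the cohomology $H^*_{G_\nu}(\J^{-1}(\nu);\Fp)$
vanishes in odd degrees.
\end{enumerate}
The second one is Kirwan's surjectivity theorem~\cite[\S\S5 and 9]{kirwan} for
the product of $V$ with the coadjoint orbit of $-\nu$, which presents this
cohomology as a quotient of $H^*(BG_\nu)$. The coefficient field enters her proof
only through the requirements that $|W|$ be invertible and that the weights
normal to each stratum be non zero on a subtorus fixing its critical set. This
subtorus may be taken to be the identity component of an intersection of kernels
of weights of $V\oplus\g$. There are finitely many of these, so only finitely
many primes are excluded, independently of $\nu$.

\subsection{Equivariant cohomology and Morse theory}
\label{cohomology}

Cohomology is \v Cech cohomology with coefficients in $\Fp$, where $p$ is an odd
prime not dividing $|W|$. We write
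\[
R=H^*(BT)=\Fp[\lambda_1,\ldots,\lambda_r],\qquad \Gamma=T\times\Zp .
\]
The even part of $H^*(B\Gamma)$ is $R[u]$, with $u\in H^2(B\Zp)$. The Euler class
$\eu\in R$ of $V$ is a polynomial of degree $n$. By {\bf (H)} no weight vanishes,
so $\eu\neq0$ for large $p$. The ring $R$ is free over $R^W$, and
$H_T^*(Y)=R\otimes_{R^W}H_G^*(Y)$ for any $G$--space $Y$. The same holds with an
additional factor $\Zp$.

For a $T$--space $U$ let $I_T(U)$ be the kernel of $R\to H_T^*(U)$. For a
$\Gamma$--space let $I_\Gamma(U)$ be the kernel of $R[u]\to H^*_\Gamma(U)$. Let
$U,U'$ be invariant open subsets of a complex representation $\mathcal E$ and let
$\mathcal E'\subset\mathcal E$ be a subrepresentation. For either group:
\begin{enumerate}
\item[{\bf (C1)}] $I(U)\,I(U')\subset I(U\cup U')$.
\item[{\bf (C2)}] The Euler class of $\mathcal E/\mathcal E'$ lies in
$I(\mathcal E\setminus\mathcal E')$. Hence, by {\bf (C1)} applied to a tubular
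neighborhood, it multiplies $I(U\cap\mathcal E')$ into $I(U)$.
\end{enumerate}
The Leray--Hirsch Theorem gives:
\begin{enumerate}
\item[{\bf (C3)}] If $U$ is a $\Gamma$--space and $R\to H_T^*(U)$ is onto, then
$H^*(B\Gamma)\to H^*_\Gamma(U)$ is onto, $H_\Gamma^*(U)$ has no $u$--torsion, and
setting $u=0$ maps $I_\Gamma(U)$ onto $I_T(U)$.
\end{enumerate}

Let now $f$ be an invariant function on $\mathcal E$ that satisfies the
Palais--Smale condition, and let $c$ be an isolated critical value. Let
$C\subset f^{-1}(c)$ be a compact invariant set of critical points that is open
in the critical set. Suppose that $C$ lies in an invariant submanifold $\Sigma$
such that $\nabla f$ is tangent to $\Sigma$, $f\ge c$ on $\Sigma$, and along $C$
the Hessian is non degenerate on the normal bundle of $\Sigma$, with negative
bundle orientable of rank $2\kappa$. We then call $C$ {\bfi standard of index}
$2\kappa$. By the parametrized Morse Lemma and the Thom isomorphism
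(see~\cite[\S10]{kirwan}), $C$ contributes a direct summand $H^{*-2\kappa}(C)$ to
the equivariant cohomology of the pair $(\{f<c+\eta\},\{f<c-\eta\})$, for small
$\eta>0$.

\subsection{Generating functions and their ideals}

A smooth function $k$ on $V$ is {\bfi small} if $\|\nabla^2k\|\le1/10$
everywhere. In that case each $y\in V$ is the midpoint $(x(0)+x(1))/2$ of exactly
one trajectory $x(t)$ of $X_k$, and we define
\[
S_k(y)=\int_0^1\Big(k(x)-\tfrac12\omega(x,\dot x)\Big)dt+\tfrac12\omega(x(0),x(1)).
\]
The first variation formula gives $x(1)-x(0)=i\nabla S_k(y)$, whence
$\|\nabla^2S_k\|<1$. For a family $k_s$ it gives
\begin{equation}
\label{variation}
\partial_sS_{k_s}(y)=\int_0^1(\partial_sk_s)(x(t))\,dt .
\end{equation}
In particular $k\le k'$ implies $S_k\le S_{k'}$.

Consider the $G$--invariant functions $K$ for which $K-cQ$ has bounded first and
second derivatives for some $c\in\rr$, called the {\bfi slope}. We say that $K$
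is {\bfi admissible} if $c\notin\mathbb Z$. A {\bfi subdivision} of $K$ is a
decomposition $K=k_1+\cdots+k_m$, with $m$ odd, into small functions of this
class that Poisson commute. Its {\bfi discrete action} is the $G$--invariant
function
\[
f(v_1,\ldots,v_m)=\sum_{j\in\mathbb Z/m}
\Big(S_{k_j}\big(\tfrac{v_j+v_{j+1}}2\big)-\tfrac12\omega(v_j,v_{j+1})\Big)
\]
on $V^m$. Put $d_j=v_{j+1}-v_j-i\nabla S_{k_j}((v_j+v_{j+1})/2)$. The equation
$\nabla f=0$ reads $d_{j-1}+d_j=0$ for all $j$. Since $m$ is odd, it forces
$d_j=0$. Thus the critical points are the $1$--periodic orbits of $X_K$, and the
kernel of the Hessian consists of the periodic solutions of the linearized
equation. If $K$ is admissible, then $f$ is a non degenerate quadratic form plus
a function with bounded gradient. So $f$ satisfies the Palais--Smale condition,
and its very low sublevel sets are homotopy equivalent to the unit sphere of the
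negative space of that form.

For the {\bfi uniform subdivision} $k_j=K/m$ the function $f$ is also invariant
under cyclic shifts. If $K=cQ$, then on the Fourier mode
$v_j=e^{2\pi ijl/m}x$, $|l|<m/2$, we have
\begin{equation}
\label{modes}
f=\Big(\tan\frac{\pi c}m-\tan\frac{\pi l}m\Big)\sum_j\Big|\frac{v_j+v_{j+1}}2\Big|^2 .
\end{equation}
The negative space therefore consists of $(m-1)/2-\lfloor c\rfloor$ copies of
$V$. For $K=\J^\xi$, $\xi\in\gt$, the discrete action is defined in the same way,
and~(\ref{modes}) holds on each weight space with $c=w(\xi)$.

For $K$ admissible and $a$ a regular value of $f$ we define
\[
\ga(K,a)=\eu^{-(m-1)/2}\,I_T(\{f<a\})\subset R[\eu^{-1}] .
\]

\begin{proposition}
\label{ideals}
Neither the critical values of $f$ nor $\ga(K,a)$ depend on the subdivision.
Moreover, for admissible Hamiltonians and regular levels:
\begin{description}
\item[(i)] If $K\le K'$ and $a\ge a'$, then $\ga(K,a)\subset\ga(K',a')$.
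\item[(ii)] If $K$ has slope $c$, then $\ga(K,a)\subset\eu^{-\lfloor c\rfloor}R$.
Equality holds if $K=cQ$ and $a<0$.
\item[(iii)] If $K_1,\ldots,K_l$ Poisson commute and $a\le\sum a_j$, then
$\prod\ga(K_j,a_j)\subset\ga(\sum K_j,a)$.
\end{description}
\end{proposition}

\begin{proof}
Let $v_{m+1}=v_1$ and put $\tilde v_j=v_j+(-1)^{j-1}d$ for $1\le j\le m+1$. This
does not change the midpoints, and
\begin{equation}
\label{alternate}
\sum_{j=1}^m\omega(\tilde v_j,\tilde v_{j+1})=\sum_{j=1}^m\omega(v_j,v_{j+1})+2\omega(d,v_1).
\end{equation}
If we append two zeros to a subdivision, the new discrete action at
$(\tilde v_1,\ldots,\tilde v_{m+1},y)$ is therefore $f(v)+\omega(d,y-v_1)$. The
added quadratic form has negative space $V$, so $I_T(\{f<a\})$ is multiplied by
$\eu$ and $\ga(K,a)$ does not change. After appending enough zeros, any
subdivision is joined to the uniform one by a segment of subdivisions. Along this
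segment the critical values are constant by~(\ref{variation}), because the
functions $\partial_sk_j$ are conserved and add up to zero. The vector field
$-\partial_sf\,\nabla f/|\nabla f|^2$, cut off near the critical set, has linear
growth and carries the sets $\{f<a\}$ into each other. This proves the
independence of the subdivision.

Part {\bf (i)} follows from~(\ref{variation}), and {\bf (ii)} from the
description of the low sublevel sets. For {\bf (iii)}, let $f$ and $f'$ belong to
subdivisions of lengths $m$ and $m'$. Concatenate these and append one zero.
Evaluate the resulting discrete action at
$(v_1,\ldots,v_m,\tilde v'_1,\ldots,\tilde v'_{m'+1})$, where $d=v_1-v_1'$.
By~(\ref{alternate}) the value is $f(v)+f'(v')$. These points form a
subrepresentation of $V^{m+m'+1}$ with quotient $V$. By {\bf (C1)} and {\bf
(C2)}, the ideal $\eu\, I_T(\{f<a_1\})\,I_T(\{f'<a_2\})$ vanishes on the sublevel
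set at height $a_1+a_2$. The factor $\eu$ is absorbed by the normalization.
Repeating this construction proves {\bf (iii)}.
\end{proof}

\section{The main result}
\label{mainsection}

\subsection{Relative periodic orbits with regular momentum}

\begin{theorem}
\label{regular}
Assume {\bf (H)}. There is a constant $C_0$, depending only on $(G,V)$, with the
following property. Let $\mu$ be a regular value of $\J$ in the open Weyl
chamber, let $h\in C^\infty(V)^G$, and let $[E_0,E_1]\subset h(\J^{-1}(\mu))$,
$E_0<E_1$. Then some point of $\J^{-1}(\mu)\cap h^{-1}([E_0,E_1])$ has a relative
period
\[
\tau\le \frac{C_0\,\la\mu,\zeta\ra}{E_1-E_0}.
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{regular}}

The strategy is as follows. We take two convex functions of the momentum,
$K'\le K$, which differ by a large constant near $\J^{-1}(\mu)$. Between them we
place commuting Hamiltonians $K_1,\ldots,K_N$, each of which differs from $K'$
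only in its own window of energies. If there are no short RPOs, the intersection
of the ideals of the $K_i$ is much larger than the ideal of $K'$. On the other
hand, the average of the $K_i$ is close to $K'$. Taking a product and then a
$p$th root shows that the intersection is only slightly larger than the ideal of
$K'$. A dimension count makes these two statements incompatible.

\subsubsection{Convex functions of the momentum}

A smooth invariant function $\psi$ on $\g^*$ is {\bfi tame} if its Hessian is
positive definite, $\nabla\psi$ is bounded on $\J(V)$, and $K=\psi\circ\J$ is
admissible. The flow of $K$ is
\begin{equation}
\label{collective}
x\longmapsto\exp(t\,\xi(x))\,x,\qquad \xi(x)=\nabla\psi(\J(x)).
\end{equation}
We use the uniform subdivision. We take $m$ so large that $K/m$ and all the
functions $\J^\xi/m$, $\xi\in\nabla\psi(\J(V))$, are small, and that the weights
and roots of all these $\xi$ are at most $m/8$ in absolute value. These
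conditions persist when $(\psi,m)$ is replaced by $(p\psi,pm)$.

\begin{lemma}
\label{critical}
Let $\psi$ be tame. The critical set of $f$ is a finite disjoint union of sets
\[
C_\xi\cong G\times_{G_\nu}\big(\J^{-1}(\nu)\cap V^{\gamma}\big),\qquad
\nu=\nu_+,\quad \xi=\nabla\psi(\nu)\in\gt,\quad\gamma=\exp\xi ,
\]
with pairwise non conjugate $\xi$. The value of $f$ on $C_\xi$ is the minimum of
$\psi-\la\cdot,\xi\ra$. Each $C_\xi$ is standard, of index $2\kappa$ with
\begin{equation}
\label{index}
\kappa\le \frac{n(m-1)}2+n\big(1+\max_w|w(\xi)|\big).
\end{equation}
\end{lemma}

\begin{proof}
The map $\nabla\psi$ is injective and equivariant, so $G_\xi=G_\nu$. The form of
the critical set now follows from~(\ref{collective}). To see that finitely many
$\xi$ occur, record for $x\in\J^{-1}(\nu)\cap V^\gamma$ the weights $w$ that
appear in $x$ and the integers $w(\xi)$. There are finitely many possible
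records, and $\nu$ lies in the span of the recorded weights. Two points with the
same record satisfy $\la\nu-\nu',\xi-\xi'\ra=0$, so $\nu=\nu'$ by strict
convexity.

Fix $\xi$. The unitary map $(\Phi v)_j=\exp(-\xi/m)v_{j+1}$ preserves $f$, and
\[
{\rm Fix}\,\Phi=\{(\exp(j\xi/m)x)_j\mid x\in V^\gamma\}.
\]
The natural map $G\times_{G_\xi}{\rm Fix}\,\Phi\to V^m$ is injective on $C_\xi$.
It is also an immersion there. Indeed, $\g_x\subset\g_\nu=\g_\xi$, so
$\g_\xi^\perp$ injects into $V^m$, and $\Phi$ acts on its image as
${\rm Ad}_{\exp(-\xi/m)}$, with no eigenvalue $\pm1$. Hence a neighborhood of
$C_\xi$ is mapped onto a submanifold $\Sigma$, invariant under $G$ and the shifts.
By symmetry $\nabla f$ is tangent to $\Sigma$.

Put $c=\psi(\nu)-\la\nu,\xi\ra$. Convexity gives $K\ge\J^\xi+c$, with equality to
first order on $\J^{-1}(\nu)$. By~(\ref{variation}) we get $f\ge q_\xi+c$, where
$q_\xi$ is the discrete action of $\J^\xi$, with equality at the critical points
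with momentum $\nu$. The quadratic form $q_\xi$ vanishes on ${\rm Fix}\,\Phi$.
Hence $f\ge c$ on $\Sigma$ and $f=c$ on $C_\xi$. Also, the index of $f$ is at most
that of $q_\xi$, and~(\ref{index}) follows from~(\ref{modes}).

Next, let $x\in\J^{-1}(\nu)\cap V^\gamma$ and let $y$ be fixed by the linearized
time one map at $x$. The vectors $\eta x$, $\eta\in\g$, have this property, and
${\bf d}\xi(x)\,\eta x=[\eta,\xi]$. After subtracting one of them we may assume
that $\sigma={\bf d}\xi(x)\,y$ lies in $\g_\xi$. The linearized solution is then
$\exp(t\xi)(y+t\sigma x)$, and periodicity means $(\gamma-1)y=-\sigma x$. The left
side is orthogonal to $V^\gamma$ and the right side lies in $V^\gamma$, so both
vanish. Thus the kernel of the Hessian is tangent to $\Sigma$, and the Hessian is
non degenerate on the normal bundle.

Finally, $\Phi$ acts on the fibers of the negative normal bundle over
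$C_\xi\cap{\rm Fix}\,\Phi$ without the eigenvalue $1$. The part of this bundle
that belongs to non real eigenvalues has a complex structure. The
$(-1)$--eigenspace of $\Phi$ in $V^m$ is normal to $\Sigma$ and is spanned by
modes with $|\tan(\pi l/m)|\ge1$. Since $\|\nabla^2S_{K/m}\|<1$, the Hessian on
this eigenspace is linearly homotopic, through non degenerate forms, to that
of~(\ref{modes}) with $c=0$, which is Hermitian. So the negative bundle is
orientable and of even rank.
\end{proof}

\begin{remark}
\label{same}
\normalfont
Let $\widetilde K\ge K$ be admissible, with discrete action $\tilde f$. Let
$C\subset C_\xi$ be compact, $G$--invariant and open in the critical set of
$\tilde f$, and suppose that $\widetilde K$ and $K$ have the same $2$--jet along
the orbits in $C$. The same submanifold $\Sigma$ shows that $C$ is standard for
$\tilde f$, with the same index.\ \ \ $\blacklozenge$
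\end{remark}

\begin{proposition}
\label{onto}
There is $p_0$, depending only on $(G,V)$, such that the map
$R\to H_T^*(\{f<a\})$ is onto for all $p>p_0$, all tame $\psi$ and all regular
values $a$.
\end{proposition}

\begin{proof}
Let $G'$ be the identity component of the centralizer of $\gamma$. It contains
$G_\nu$, and $\J|_{V^\gamma}$ is the momentum map of its action on $V^\gamma$. As
$\gamma$ ranges over $T$, finitely many pairs $(G',V^\gamma)$ occur. Applying
{\bf (M2)} to them, we see that $H_G^*(C_\xi)$, and hence $H_T^*(C_\xi)$, is
concentrated in even degrees. So is the cohomology of the very low sublevel sets,
which is the quotient of $R$ by a power of $\eu$. All connecting homomorphisms of
the Morse filtration therefore vanish, and restriction from $V^m$ to a sublevel
set is onto.
\end{proof}

\subsubsection{Extraction of $p$th roots}

\begin{proposition}
\label{root}
Let $p>p_0$, let $K=\psi\circ\J$ with $\psi$ tame and of irrational slope, and
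let $a$ and $pa$ be regular levels for $K$ and $pK$, respectively. If $F\in R$ is
homogeneous and $F^p\in\ga(pK,pa)$, then $\eu^2F\in\ga(K,a)$.
\end{proposition}

\begin{proof}
Let $f$ and $f_p$ be the discrete actions of the uniform subdivisions of $K$ and
$pK$ of lengths $m$ and $pm$. The group $\Zp$ acts on $V^{pm}$ by the shift of $m$
places and preserves $U=\{f_p<pa\}$. Put $P=\eu^{(m+1)/2}F$. As
$p(m+1)\ge pm-1$, we have $P^p\in I_T(U)$. By Proposition~\ref{onto} and {\bf
(C3)} there is a homogeneous $\widetilde P(\lambda,u)\in I_\Gamma(U)$ with
$\widetilde P(\lambda,0)=P^p$.

Let $U_0=\{f<a\}\cap\{v_1=0\}$ and $\gc=I_T(U_0)$. For $g\in T$ with $g^p=1$, the
map $v\mapsto(v,gv,\ldots,g^{p-1}v)$ sends $U_0$ into $U$. It is
$\Gamma$--equivariant if the generator of $\Zp$ acts on $U_0$ as $g$. This action
differs from the one with trivial $\Zp$ by an automorphism of $\Gamma$, which
acts on $R[u]$ by $\lambda\mapsto\lambda+bu$. All $b\in\Fp^r$ arise as $g$
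varies. By the K\"unneth formula, $\widetilde P(\lambda+bu,u)\in\gc[u]$ for all
$b$. Consequently
\[
\Theta(\lambda)=\sum_{b\in\Fp^r}\widetilde P(\lambda+b,1)\prod_{j=1}^r(\lambda_j+b_j)^{p-1}\ \in\ \gc .
\]
In one variable,
$\sum_b(\lambda+b)^k=-\binom{k}{p-1}\lambda^{k-p+1}+\text{lower order terms}$,
and the binomial coefficient is $1$ when $k\equiv-1$ modulo $p$. So the leading
homogeneous part of $\Theta$ is $\pm P^p$. Since $\Theta$ is invariant under
translations by $\Fp^r$, we can write
\[
\Theta=\Psi(\lambda_1^p-\lambda_1,\ldots,\lambda_r^p-\lambda_r),
\]
and the leading homogeneous part of $\Psi$ is $\pm P$.

Let $\Psi_0$ be the homogeneous part of $\Psi$ of lowest degree. The lowest part
of $\Theta$ is $\pm\Psi_0$ and $\gc$ is homogeneous, so $\Psi_0\in\gc$. The ideal
$\gc$ is stable under the total Steenrod power
$\lambda_j\mapsto\lambda_j+\lambda_j^p$. Hence it contains the homogeneous parts
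of $\Psi_0(\lambda^p+\lambda)$, which are, up to sign, those of
$\Psi_0(\lambda^p-\lambda)$. We subtract this polynomial from $\Theta$ and
repeat. It follows that all homogeneous parts of $\Psi$ lie in $\gc$, so
$P\in\gc$. By {\bf (C2)}, $\eu P\in I_T(\{f<a\})$, which is the claim.
\end{proof}

\subsubsection{The comparison Hamiltonians}

Rescaling $x$ and $h$, we reduce Theorem~\ref{regular} to the following
statement: if $\la\mu,\zeta\ra=1$ and $E_1-E_0=C_0$, there is a relative period
$\tau\le1$. We take $C_0=3NM$, where the integers $N$ and $M>2$ depend only on
$(G,V)$ and will be specified in Section~\ref{count}. Suppose that the statement
fails, and put $Z=\J^{-1}(\mu)$.

Divide $[E_0,E_1]$ into $N$ intervals of length $3M$, with midpoints
$\epsilon_1,\ldots,\epsilon_N$. Choose smooth functions $\theta_i:\rr\to[0,M]$
with $|\theta_i'|\le1$ such that $\theta_i=M$ outside the interior of the $i$th
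interval, $\theta_i(\epsilon_i)=0$, and $\theta_i'\ne0$ at the other interior
points. We also put $\theta_0\equiv M$.

By Lemma~\ref{closed} and the properness of $\J$, there is $\delta>0$ such that
each $\nu$ within distance $\delta$ of the coadjoint orbit of $\mu$ has the
following properties: $G_\nu$ is a maximal torus, $\nu$ is a regular value of
$\J$, $\la\nu,\zeta\ra\ge1/2$, and
\begin{equation}
\label{slow}
\text{no point of $\J^{-1}(\nu)\cap h^{-1}([E_0,E_1])$ has a relative period $\tau\le1$.}
\end{equation}
The points with these momenta have finite isotropy groups, whose orders divide
some integer $k_0$. Let $\chi:\g^*\to[0,1]$ be smooth, invariant, supported in
this neighborhood, and such that $\chi(\mu)=1$.

The element $-\zeta$ lies in the closed chamber. Hence the open chamber contains
a closed ball $\Omega$ on which all weights of $V$ are negative. We fix $\Omega$
in terms of $(G,V)$ only, and let $\Omega'$ be the concentric ball of half the
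radius. Define
\[
\psi_0(\nu)=\max\Big(0,\ \max_{\eta\in\Omega}\la\nu_+-\mu,\eta\ra\Big),\qquad
\psi_1(\nu)=\int_B e^{\la\nu,\eta\ra}\,d\eta ,
\]
where $B\subset\g$ is a small ball centered at $-\zeta$. Both functions are
invariant and convex, and $\psi_1$ has positive definite Hessian. Far out on the
cone $\J(V)$, the function $\psi_0$ vanishes on a neighborhood of fixed width,
and $\psi_1$ decays exponentially with its derivatives. Choose $A$ such that
$A\psi_1-M\chi$ has positive definite Hessian, and fix an irrational
$c_0\in(0,1)$. For large $L$ let $\psi_L$ be a convolution of $L\psi_0$ with a
radial kernel such that $|\psi_L-L\psi_0|\le1/L$. We set
\[
\psi=\psi_L+A\psi_1+c_0\la\cdot,\zeta\ra,\qquad K=\psi\circ\J,\qquad
K_i=K-\chi(\J)\,\theta_i(h)\quad(0\le i\le N),\qquad K'=K_0 .
\]
These Hamiltonians Poisson commute, have slope $c_0$, and satisfy
$K'\le K_i\le K$. The functions $\psi-sM\chi$, $0\le s\le1$, are tame. For large
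$L$ their gradients on $\J(V)$ have norm at most $(1+\max_\Omega|\eta|)L$.

For $\xi\in L\Omega'$ put $c_\xi=\psi(\mu)-\la\mu,\xi\ra$. If $L$ is large, then
\begin{equation}
\label{sharp}
\psi(\nu)-\la\nu,\xi\ra\ge c_\xi-\tfrac12\ \text{ for all }\nu,\qquad
\psi(\nu)-\la\nu,\xi\ra\ge c_\xi+M\ \text{ if }|\nu-\mu|\ge\delta .
\end{equation}
To see this, let $\varrho$ be the radius of $\Omega'$ and let $\eta\in\Omega'$.
The convex function $\psi_0(\nu)-\la\nu-\mu,\eta\ra$ is at least
$\la\nu_+-\nu,\eta\ra+\varrho|\nu_+-\mu|$. So it vanishes at $\mu$ and is positive
elsewhere. Outside any fixed neighborhood of $\mu$ it is therefore bounded below
by a positive multiple of $|\nu-\mu|$, uniformly in $\eta$. The remaining terms
of $\psi$ are convex and independent of $L$, and~(\ref{sharp}) follows.

The number of points of $\Lambda\cap L\Omega'$ is asymptotic to a positive
multiple of $L^r$. The numbers $c_\xi$ lie in an interval of length
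$2\varrho|\mu|L$, and $|\mu|$ is bounded in terms of $(G,V)$. Averaging over $a$,
we find a level $a$, regular for both $K$ and $K'$, such that the set
\[
\Xi=\{\xi\in\Lambda\cap L\Omega'\mid c_\xi-M+1<a<c_\xi-1\}
\]
satisfies
\begin{equation}
\label{many}
\#\Xi\ge c_1(M-2)L^{r-1}.
\end{equation}
Here $L$ is large and $c_1>0$ depends only on $(G,V)$.

Only now do we choose the prime $p$, as large as needed in terms of all the
preceding data. We use uniform subdivisions of length $m=p$, with $\Zp$ acting by
the cyclic shift. Let $U$ and $U_i$ be the sublevel sets $\{f<a\}\subset V^p$ of
$K$ and $K_i$. They are $\Gamma$--invariant and $U\subset U_i\subset U_0$. We
will see below that $a$ is regular for all the $K_i$. We put
\[
\ga=\ga(K,a),\qquad \gb=\bigcap_{i=1}^N\ga(K_i,a),\qquad \ga'=\ga(K',a).
\]
By Proposition~\ref{ideals}, $\ga'\subset\gb\subset\ga\subset R$ are homogeneous
ideals.

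\subsubsection{Consequences of the absence of short relative periods}

\begin{lemma}
\label{crossing}
{\bf (i)} There is $D$, depending only on $(G,V)$, such that for large $L$ the
module $\ga/\ga'$ vanishes in polynomial degrees greater than $DL$.

\noindent{\bf (ii)} The modules $H_\Gamma^*(U_i)$ have no $u$--torsion.
\end{lemma}

\begin{proof}
Fix $0\le i\le N$ and consider $K^s=K-s\chi(\J)\theta_i(h)$, $0\le s\le1$. Its
discrete action $f^s$ decreases with $s$. Up to the action of $G$, the time one
map of $K^s$ moves a point $x$ along the flow of $h$ for the time
$-s\chi(\J(x))\theta_i'(h(x))\in[-1,1]$. By~(\ref{slow}) this time vanishes at
all $1$--periodic points. For $s>0$ these points are therefore of two kinds:
\begin{enumerate}
\item[(a)] $\chi(\J)\theta_i(h)=0$. This non negative function then vanishes to
first order, so we have a periodic orbit of $K$ with unchanged critical value. In
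particular that value is not $a$.
\item[(b)] $\chi(\J)>0$ and $\theta_i(h)=M$. Here $K^s$ has the same $2$--jet as
$(\psi-sM\chi)\circ\J\le K^s$.
\end{enumerate}
In particular $a$ is regular for $K^1=K_i$. By Lemma~\ref{critical} and
Remark~\ref{same}, the points of kind (b) form standard critical sets
\[
C=G\times_TC',\qquad C'=\J^{-1}(\nu)\cap V^{\exp\xi}\cap\{\theta_i(h)=M\},
\]
whose index satisfies~(\ref{index}). Since $\exp\xi$ lies in an isotropy group,
$\xi$ belongs to $k_0^{-1}\Lambda$. So $\xi$ ranges over a finite set that is
independent of $s$ and $p$. The critical value is
$\min(\psi-sM\chi-\la\cdot,\xi\ra)$. It is a non increasing function of $s$, with
derivative $-M\chi(\nu)<0$ whenever we are in case (b). Hence each $\xi$ produces
a critical set at the level $a$ for at most one value $s_*$ of $s$, and the
crossing is downwards. For $s$ slightly smaller or larger than $s_*$, the set
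$\{f^s<a\}$ is isotopic to $\{f^{s_*}<a-\eta\}$ or $\{f^{s_*}<a+\eta\}$,
respectively. We conclude that the pair $(U_i,U)$ has a finite filtration whose
successive relative cohomologies are direct sums of modules $H^{*-2\kappa}(C)$.
The elements $\xi$ that occur are pairwise non conjugate.

{\bf (i)} Take $i=0$. As $p\nmid k_0$, the cohomology $H_T^*(C)$ vanishes in
degrees above $2n$. The module $I_T(U)/I_T(U_0)$ is a subquotient of
$H_T^*(U_0,U)$. The claim follows from~(\ref{index}) and the bound on the
gradients.

{\bf (ii)} Choose $j$ with $k_0\mid 1+jp$ and put $\xi'=(1+jp)\xi\in\Lambda$. The
shift acts on $C'$ as $\exp(\xi/p)$, hence as the element $\exp(\xi'/p)\in T$,
whose $p$th power is trivial. Therefore
\[
H^*_{G\times\Zp}(C)=H_\Gamma^*(C')\cong H_T^*(C')\otimes H^*(B\Zp).
\]
This module has no $u$--torsion. With the sign of $u$ suitably fixed, a
homogeneous $P\in R^W$ acts on it as $P(\xi')u^{\deg P}$ plus a nilpotent
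operator. Both properties pass to
$H_\Gamma^*(C)=R\otimes_{R^W}H^*_{G\times\Zp}(C)$.

For large $p$, non conjugate elements $\xi_1,\xi_2$ of our finite set give
different $W$--orbits in $\Lambda/p\Lambda$. So $P(\xi_1')\neq P(\xi_2')$ for some
homogeneous $P\in R^W$. A power of $P-P(\xi_1')u^{\deg P}$ then annihilates the
module of $\xi_1$ and acts injectively on the module of $\xi_2$. Taking products
of such elements, we see that all connecting homomorphisms in the filtration of
$(U_i,U)$ vanish. Thus $H_\Gamma^*(U_i,U)$ is an iterated extension of modules
without $u$--torsion. By Proposition~\ref{onto} and {\bf (C3)}, the sequence
\[
0\longrightarrow H_\Gamma^*(U_i,U)\longrightarrow H_\Gamma^*(U_i)\longrightarrow H_\Gamma^*(U)\longrightarrow0
\]
is exact and its last term has no $u$--torsion.
\end{proof}

\begin{proposition}
\label{lower}
$\dim_{\Fp}\gb/\ga'\ge\#\Xi$.
\end{proposition}

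\begin{proof}
The quotient $Z/T$ is a compact connected symplectic orbifold, of some dimension
$2d$. The restriction to $Z$ of the invariant primitive of $\omega$ takes the
constant value $\la\mu,\eta\ra$ on the generator of each $\eta\in\gt$. So the
class of the reduced symplectic form comes from $H^2(BT;\rr)$. Hence some
monomial $P$ of degree $d$ in the $\lambda_j$ is non zero in
$H_T^{2d}(Z;\mathbb Q)$.

For $1\le i\le N$ let $Y_i=\{x\in V\mid|\J(x)-\mu|<\delta,\ h(x)\ne\epsilon_i\}$.
By~(\ref{slow}) there are no relative equilibria with $|\J-\mu|<\delta$ and
$h=\epsilon_i$, so $(\J,h)$ is a submersion at these points. Therefore $Y_i$
retracts $T$--equivariantly onto $Z\setminus h^{-1}(\epsilon_i)$. This is a proper
open subset of $Z$, so $P$ vanishes in $H_T^{2d}(Y_i;\mathbb Q)$. For large $p$
it follows that, with coefficients in $\Fp$, the class $P$ is non zero on $Z$ and
zero on every $Y_i$.

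For $\xi\in\Xi$ consider the subrepresentation
$V_\xi=\{(\exp(j\xi/p)x)_j\mid x\in V\}$ of $V^p$. We identify it with $V$. The
group $\Gamma$ acts on it through the homomorphism
$\pi_\xi(g,j)=g\exp(j\xi/p)\in T$, and $V_\xi$ is the fixed space of
$\ker\pi_\xi\cong\Zp$. On $V_\xi$ the discrete action of $K_i$ equals
\[
K_i(x)-\J^\xi(x)+O\big((1+|x|^2)/p\big),
\]
and $K_i-\J^\xi$ grows quadratically. On $Z$ we have
$K_0-\J^\xi=c_\xi-M<a-1$. Outside $Y_i$ we have
$K_i-\J^\xi\ge c_\xi-\frac12>a+\frac12$, by~(\ref{sharp}). So, for large $p$, the
copy $Z_\xi\subset V_\xi$ of $Z$ satisfies
\[
Z_\xi\subset U_0,\qquad\text{while}\qquad U_i\cap V_\xi\subset Y_i\quad(1\le i\le N).
\]
Let $\eu_\xi\in R[u]$ be the Euler class of $V^p/V_\xi$ and put
$F_\xi=\eu_\xi\,\pi_\xi^*P$. By {\bf (C2)}, $F_\xi$ lies in
$\mathcal I=\bigcap_{i=1}^NI_\Gamma(U_i)$. On
$H_\Gamma^*(Z_\xi)=H_T^*(Z)\otimes H^*(B\Zp)$ the class $\eu_\xi$ acts as a
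polynomial in $u$ with invertible leading coefficient. So the restriction of
$F_\xi$ to $Z_\xi$ is not $u$--torsion. For any other $\xi_1\in\Xi$, the element
$\exp((\xi-\xi_1)/p)$ has order $p$ and fixes no point of $Z$. So $Z_{\xi_1}$
misses $V_\xi$, and $F_\xi$ vanishes on $Z_{\xi_1}$. The $F_\xi$ are therefore
linearly independent over $\Fp[u]$ in $\mathcal B=\mathcal I/I_\Gamma(U_0)$. As
$\mathcal B$ is graded and bounded below, $\dim\mathcal B/u\mathcal B\ge\#\Xi$.

By Lemma~\ref{crossing}{\bf (ii)}, $R[u]/\mathcal I$ has no $u$--torsion. Hence
$\mathcal B/u\mathcal B$ injects into $R[u]/(I_\Gamma(U_0)+(u))$, which is
$R/I_T(U_0)$ by {\bf (C3)}. The image is contained in
$\big(\bigcap_{i\ge1} I_T(U_i)\big)/I_T(U_0)\cong\gb/\ga'$.
\end{proof}

\subsubsection{The dimension count}
\label{count}

\begin{proposition}
\label{upper}
Let $t=\lfloor2M/N\rfloor+2$. Then $\eu^{t+2}\gb\subset\ga'$.
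\end{proposition}

\begin{proof}
The non negative functions $K_i-K'=\chi(\J)(M-\theta_i(h))$, $1\le i\le N$, are
non zero on disjoint sets. So their sum is at most $M\chi(\J)\le2MQ$. Let the
indices $i_1,\ldots,i_p$ run cyclically through $1,\ldots,N$. For large $p$,
\[
K_{i_1}+\cdots+K_{i_p}-(pt-\tfrac12)Q\ \le\ pK'+\big(2M\lceil p/N\rceil-pt+\tfrac12\big)Q\ \le\ pK' .
\]
Choose $a'<a$ such that $[a',a]$ contains no critical value for $K'$ and such
that $pa'$ is regular for the Hamiltonians at both ends of this inequality. This
is possible by Sard's Theorem. Let $F\in\gb$ be homogeneous. At negative levels
the ideal of $-(pt-\frac12)Q$ is generated by $\eu^{pt}$. Hence
Proposition~\ref{ideals} gives $(\eu^tF)^p\in\ga(pK',pa')$. By
Proposition~\ref{root}, $\eu^{t+2}F\in\ga(K',a')=\ga'$.
\end{proof}

We can now finish the proof of Theorem~\ref{regular}. By
Lemma~\ref{crossing}{\bf (i)}, the space $\ga/\ga'$ is finite dimensional and
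lives in degrees at most $DL$. The kernel of multiplication by $\eu^{t+2}$ on
this space contains $\gb/\ga'$ and has the same dimension as the cokernel. As $R$
is an integral domain and $\eu$ has degree $n$, we obtain
\[
\dim\gb/\ga'\le\dim\big(\ga/\eu^{t+2}\ga\big)_{\le DL}
=\dim\ga_{\le DL}-\dim\ga_{\le DL-n(t+2)}\le n(t+2)(DL+1)^{r-1}.
\]
We combine this with Proposition~\ref{lower} and~(\ref{many}), divide by
$L^{r-1}$, and let $L\to\infty$. The result is
\[
c_1(M-2)\le nD^{r-1}\Big(\frac{2M}N+4\Big).
\]
The constants $c_1$ and $D$ depend only on $(G,V)$. If we take
$N\ge4nD^{r-1}/c_1$ and $M>4+8nD^{r-1}/c_1$, the inequality is false. This
contradiction proves the theorem.\ \ \ $\blacksquare$

\section{Relative periodic orbits with arbitrary momentum}
\label{arbitrary}

\subsection{The main estimate}

We now drop assumption {\bf (H)}.

\begin{theorem}
\label{general}
Let $G$ be any compact Lie group acting unitarily on $V$. There is a constant
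$C$, depending only on $(G,V)$, with the following property. Let
$h\in C^\infty(V)^G$, $\mu\in\g^*$, and $[E_0,E_1]\subset h(\J^{-1}(\mu))$,
$E_0<E_1$. Suppose that
\[
\mathcal K=\J^{-1}(\mu)\cap h^{-1}([E_0,E_1])
\]
is contained in the ball of radius $\rho$ centered at the origin. Then:
\begin{description}
\item[(i)] Some point of $\mathcal K$ has a relative period
$\tau\le C\rho^2/(E_1-E_0)$.
\item[(ii)] Let $\tau(E)\in[0,\infty]$ be the infimum of the relative periods of
the points with energy $E$ and momentum $\mu$. If $\mathcal K$ contains no
relative equilibrium, then
\[
\int_{E_0}^{E_1}\tau(E)\,dE\le C\rho^2 .
\]
\item[(iii)] For almost every $E\in[E_0,E_1]$ there is a genuine RPO with energy
$E$ and momentum $\mu$.
\end{description}
\end{theorem}

\begin{proof}
{\bf (i)} We may assume that $G$ is connected and that $\mu=\mu_+$. We make the
reduced space compact by a symplectic cut~\cite{lerman}, and we add variables
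that make the generic isotropy finite. Let $V_0$ be a unitary representation of
$G$ on which $G\times S^1$, with $S^1$ acting by scalars, has a free orbit.
Sufficiently many copies of the sum of a faithful and a trivial representation
will do. Put
\[
\widehat V=V\oplus\cc\oplus V_0,\qquad\widehat G=G\times S^1\times S^1,
\]
where the first circle acts by scalars on $V\oplus\cc$ and the second one on
$V_0$. Then {\bf (H)} holds, and the momentum map is
\[
\widehat\J(x,z,y)=\big(\J(x)+\J_0(y),\ \pi|x|^2+\pi|z|^2,\ \pi|y|^2\big).
\]
Let $\hat\mu=(\mu,2\pi\rho^2,0)$. On $\{z\neq0\}$ the map
$\Pi(x,z,y)=x\bar z/|z|$ is Poisson, $G$--equivariant and invariant under both
circles.

Let $\theta:\rr\to\rr$ be smooth, non decreasing, constant on $(-\infty,E_0]$ and
on $[E_1,\infty)$, and equal to the identity on the middle half of $[E_0,E_1]$.
Near the compact set $G\cdot\J^{-1}(\mu)\cap\{|x|^2=2\rho^2\}$, which is invariant
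under scalar rotations, the function $\theta\circ h$ is locally constant.
Therefore $\theta\circ h\circ\Pi$ extends smoothly across $z=0$ in a neighborhood
of $\widehat G\cdot\widehat\J^{-1}(\hat\mu)$. Multiplying by an invariant cut off
function we obtain $\hat h\in C^\infty(\widehat V)^{\widehat G}$.

The map $\widehat\J$ is a submersion on an open dense set. By Sard's Theorem its
image contains regular values $\hat\mu_k\to\hat\mu$ in the open chamber. Let $I$
be the closed middle third of $[E_0,E_1]$. On $\widehat\J^{-1}(\hat\mu)$ the
function $\hat h$ takes values on both sides of $I$. By {\bf (M1)} the same is
true on the connected set $\widehat\J^{-1}(\hat\mu_k)$ for large $k$, so
$I\subset\hat h(\widehat\J^{-1}(\hat\mu_k))$. Theorem~\ref{regular} provides
points with momentum $\hat\mu_k$, energy in $I$, and a relative period at most
$7\pi C_0\rho^2/(E_1-E_0)$. Near their trajectories $z\ne0$ and
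$\hat h=h\circ\Pi$. So $\Pi$ maps these trajectories to uniformly bounded RPOs of
$h$ with the same energies and relative periods, and with momenta that tend to
$\mu$. Lemma~\ref{closed} gives {\bf (i)} with $C=7\pi C_0$.

{\bf (ii)} By Lemma~\ref{closed} the function $\tau$ is positive and lower
semicontinuous on $[E_0,E_1]$. Let $\theta$ be an increasing diffeomorphism of
$\rr$ with $\theta'<\tau$ on $[E_0,E_1]$. All relative periods of
$\theta\circ h$ in $\mathcal K$ exceed $1$. Applying {\bf (i)} to
$\theta\circ h$, we get $\int_{E_0}^{E_1}\theta'\le C\rho^2$. The supremum of
these integrals is $\int_{E_0}^{E_1}\tau$.

{\bf (iii)} The real algebraic set $\J^{-1}(\mu)$ is a finite union of
submanifolds. At a relative equilibrium ${\bf d}h={\bf d}\J^\xi$ for some $\xi$,
so it is a critical point of $h$ on the submanifold that contains it. By Sard's
Theorem and Lemma~\ref{closed}, the energies of the relative equilibria in
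$\mathcal K$ form a closed set of measure zero. Its complement in $[E_0,E_1]$ is
a countable union of closed intervals, and on each of them $\tau$ is finite
almost everywhere by {\bf (ii)}.
\end{proof}

The set $\J^{-1}(\mu)$ has finitely many connected components, so its image under
$h$ is a finite union of intervals. Theorem~\ref{main} therefore follows from
part {\bf (iii)}.

\subsection{Consequences and examples}

\begin{corollary}
\label{star}
Let $\mathcal S\subset V$ be a compact regular energy surface of an invariant
Hamiltonian that bounds a star shaped domain and is transverse to the rays from
the origin. If $\mathcal S$ meets $\J^{-1}(0)$, then it carries a genuine RPO with
zero momentum.
\end{corollary}

\begin{proof}
Up to parametrization, the trajectories on $\mathcal S$ are those of the
invariant function that is homogeneous of degree two and equals $1$ on
$\mathcal S$. Smooth this function near the origin and apply
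Theorem~\ref{general}. Dilations preserve $\J^{-1}(0)$ and carry the resulting
RPO to one on $\mathcal S$.
\end{proof}

\begin{corollary}
\label{quotient}
Suppose that $G_\mu$ acts freely on $\J^{-1}(\mu)$ and let
$X=\J^{-1}(\mu)/G_\mu$. Every smooth proper function on $X$ has a non constant
periodic orbit on almost every non empty level. Every closed connected
hypersurface of contact type that separates $X$ carries a closed characteristic.
\end{corollary}

\begin{proof}
A function on $X$ lifts to the closed submanifold $G\cdot\J^{-1}(\mu)$ and
extends to an invariant function on $V$. Its genuine RPOs with momentum $\mu$
project to non constant periodic orbits. For the second claim, apply
Theorem~\ref{general}{\bf (iii)} to a function whose levels in $[E_0,E_1]$ are
the images of the hypersurface under a transverse Liouville flow.
\end{proof}

\begin{examples}
\normalfont
\begin{description}
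\item[(i)] {\bf Rotating systems of particles:} let $h$ be any smooth proper
Hamiltonian on $T^*\rr^{3k}$ that is invariant under simultaneous rotations. For
each value of the total angular momentum, including the singular value zero,
almost every attainable energy carries a motion that is periodic in a uniformly
rotating frame and is not a rigid rotation.

\item[(ii)] {\bf Spins and vortices on the sphere:} a product of $k$ spheres with
arbitrary areas is a reduced space of $(\cc^2)^k$ by a torus $T^k$. Taking
$G={\rm SU}(2)\times T^k$, we see that every rotationally invariant system of $k$
classical spins has genuine RPOs for each total spin and almost every attainable
energy. For total spin zero the reduced spaces are the spaces of closed polygons,
singular ones included. The conclusion also holds for $k$ point vortices of
arbitrary positive strengths on the sphere. Indeed, their energy tends to
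$+\infty$ at collisions and can be truncated above the interval of interest.

\item[(iii)] {\bf Exceptional energies occur for convex Hamiltonians:} let
$G=S^1$ act by scalars on $\cc^4$, so that $\J=Q$. Placing the example
of~\cite{ginzburg} in a Darboux chart, we obtain a smooth function $k$ on
$\cc{\rm P}^3$ with a non empty regular level $k^{-1}(c)$ that contains no
periodic orbit. Let $\beta$ be smooth and compactly supported in $(0,\infty)$,
with $\beta(1)=1$. For small $\varepsilon>0$ the function
$h(x)=Q(x)+\varepsilon\beta(Q(x))\,k([x])$ is strictly convex and invariant. It
has no RPO with momentum $1$ and energy $1+\varepsilon c$. So ``almost every''
cannot be replaced by ``every'' in Theorem~\ref{main}, and Corollary~\ref{star}
does not extend to all momenta.\quad$\blacklozenge$
\end{description}
\end{examples}

\noindent\textbf{Conclusions. } For linear actions of compact groups, relative
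periodic orbits exist at every momentum and almost every energy, under the same
compactness hypothesis that is needed without symmetry.

Two parts of the global problem raised in~\cite{ortega} are not settled here. We
obtain one RPO per level, rather than a number that grows with the dimension of
the reduced space. Without symmetry such a count is known for dynamically convex
levels~\cite{cgg} and is, to our knowledge, open for star shaped ones. Also, we do
not prescribe the connected component of $G$ that contains the phase shift.

\end{document}
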